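\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\re}{\mathrm{Re}\,}

\title{The Kodaira dimension of families of non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the numerical form of Popa's inequality for the Kodaira dimension of a smooth family when the fibers are Calabi--Yau manifolds, with no K\"ahler hypothesis on the fibers or on the total space.
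\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f\colon X\to Y$ be a fibration of smooth complex projective varieties with general fiber $F$, and suppose that $f$ is smooth over an open subset $U\subset Y$. Viehweg and Zuo \cite{VZ01} proved that a fibration over $\PP^1$ with $\kappa(X)\geq 0$ has at least three singular fibers, and Popa and Schnell \cite{PS14} bounded $\kappa(X)$ for smooth morphisms to abelian varieties. Popa \cite{Pop21} conjectured that both results are instances of an inequality of logarithmic Kodaira dimensions,
\begin{equation}\label{eq:Popa}
    \kappa(f^{-1}(U))\leq\kappa(F)+\kappa(U),
\end{equation}
which is opposite to the one in Iitaka's conjecture. Park \cite{Par22} proved \eqref{eq:Popa} over bases of dimension at most three, and Campana obtained the following.

\begin{theorem}[{\cite{Cam22}}]\label{thm:Campana}
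If the fibers of the projective morphism $f$ over $U$ have good minimal models, then \eqref{eq:Popa} holds, with equality.
\end{theorem}

Pietig \cite{Pie26} has recently extended the theorem of Popa and Schnell to compact K\"ahler manifolds. All of these results depend on Hodge theory. For general compact complex manifolds Iitaka's inequality is false, and one may ask whether \eqref{eq:Popa} fails along with it.

We show that it does not when the fibers are Calabi--Yau. Following \cite{Tos15}, we call a compact complex manifold \emph{Calabi--Yau} if its first Bott--Chern class vanishes. This includes all manifolds with torsion canonical bundle. We write $\kappa_\sigma$ for Nakayama's numerical dimension, with $\kappa_\sigma=-\infty$ for divisors that are not pseudo-effective. Theorem \ref{thm:precise} extends the following statement to other fibers of Kodaira dimension zero.

\begin{theorem}\label{thm:main}
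Let $f\colon X\to Y$ be a surjective holomorphic map with connected fibers from a compact complex manifold to a smooth projective variety. Let $D\subset Y$ be a simple normal crossing divisor such that $f$ is a submersion over $U:=Y\setminus D$. If a very general fiber of $f$ is Calabi--Yau, then
\begin{equation*}
    \kappa(X)\leq\kappa(f^{-1}(U))\leq\kappa_\sigma(K_Y+D).
\end{equation*}
\end{theorem}

The right hand side equals $\kappa(U)$ whenever abundance holds for $(Y,D)$, for instance if $\dim Y\leq 3$. A proof of abundance in all dimensions has been announced in \cite{OAI26}; we do not use it.

\begin{corollary}\label{cor:main}
Let $f\colon X\to Y$ be a surjective holomorphic map with connected fibers from a compact complex manifold with $\kappa(X)\geq 0$ to a smooth projective variety. Suppose that a very general fiber is Calabi--Yau.
\begin{enumerate}[label=(\roman*)]
    \item If $f$ is a submersion, then $Y$ is not uniruled. If in addition $Y$ is an abelian variety, then $\kappa(X)=0$.
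    \item If $\kappa(X)=\dim Y$, then every $U$ as in Theorem \ref{thm:main} is of log general type.
    \item If $Y=\PP^k$, then the set of critical values of $f$ contains a reduced hypersurface of degree at least $k+2$. In particular, a fibration over $\PP^1$ has at least three singular fibers.
\end{enumerate}
\end{corollary}

For projective $X$, part (iii) is due to Viehweg--Zuo \cite{VZ01} for $k=1$ and to Park \cite{Par22} in general.

\begin{remark}\label{rem:twistor}
In contrast to Theorem \ref{thm:Campana}, equality does not hold. Let $Z\to\PP^1$ be the twistor family of a two-dimensional complex torus \cite{Ati58}. Its relative canonical bundle is the pullback of $\OO(-2)$. Let $f\colon X\to C$ be its base change along a map $\varphi\colon C\to\PP^1$ of degree $e$ from a curve of genus $g\geq 2$. Then $f$ is a submersion and $\K_X\cong f^*(\K_C\otimes\varphi^*\OO(-2))$. Thus $\kappa(X)=-\infty$ for $e\geq g$, while $\kappa(C)=1$. Since $Z\to\PP^1$ is smooth and not isotrivial, the hypothesis in Corollary \ref{cor:main} (ii) cannot be replaced by maximal variation either.
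\end{remark}

\begin{remark}
We do not prove \eqref{eq:Popa} for arbitrary compact complex fibers. For fibers of positive Kodaira dimension we obtain only Theorem \ref{thm:key}, and the general question remains open.
\end{remark}

\subsection{Outline of the argument}
In the projective case one starts, following Viehweg and Zuo \cite{VZ01,VZ02}, with a pluricanonical form $s$ that vanishes along the preimage of a divisor $A$ on $Y$. An $m$-th root of $s$ is a holomorphic form on a cyclic cover of $X$. One applies the Kodaira--Spencer map to this form until it lands in the kernel of the Higgs field, which is seminegative by the Hodge--Riemann relations. This produces a positive subsheaf in a tensor power of $\Omega^1_Y(\log D)$. The theorem of Campana and P\u{a}un \cite{CP19} turns it into positivity of $K_Y+D$, see \cite{PS17,Par22}.

Without a K\"ahler metric the seminegativity is false. For the twistor family, the kernel of the Higgs field contains the ample line bundle $\OO(2)$.

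We therefore discard the Hodge filtration and keep only the periods of the root of $s$. Two facts about them hold on every compact complex manifold. They do not all vanish (Lemma \ref{lem:nonzero}), and along $D$ they grow essentially no faster than the inverse of a local equation (Lemma \ref{lem:growth}). Products of $m$ periods then form a local system of holomorphic sections of the line bundle
\begin{equation*}
    \K_Y^m(mD)\otimes A^{-1},
\end{equation*}
with at most logarithmic growth along $D$. For Calabi--Yau fibers the cyclic cover is unramified over $U$, so this local system has no further singularities.

Finally, we take the Wronskian of this local system. It embeds a power of $A$, up to an effective twist, into a tensor power of $\Omega^1_Y(\log D)$. In place of seminegativity, we use that the determinant of a local system is flat. On a curve this step is Fuchs' relation for a linear differential equation. Wronskians have been used to construct differentials in other settings, see for example \cite{Bro17}.

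\subsection{Conventions and notation}
A \emph{fibration} $f\colon X\to Y$ is a surjective holomorphic map with connected fibers from a compact connected complex manifold to a smooth projective variety. We put $k:=\dim Y\geq 1$ and $d:=\dim X-k$. Throughout, $D\subset Y$ is a reduced simple normal crossing divisor, possibly empty, $U:=Y\setminus D$, and $E:=f^{-1}(D)_{\mathrm{red}}$. After blowing up $X$ over $D$, which does not change $\kappa(X)$, we assume that $E$ has normal crossings. We set
\begin{equation*}
    \kappa(f^{-1}(U)):=\kappa(X,K_X+E)\geq\kappa(X).
\end{equation*}
A prime divisor on $X$ is \emph{horizontal} if it maps onto $Y$. A Zariski open subset of $Y$ is \emph{big} if its complement has codimension at least two. We write $\Delta$ for a disc centered at $0$ and $\Delta^*:=\Delta\setminus\{0\}$. Covering spaces and their compactifications may be disconnected.

\section{Preliminaries}
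\subsection{Positivity on the base}
For a pseudo-effective divisor $M$ on $Y$, the number $\kappa_\sigma(M)$ is the largest integer $\nu$ such that $\limsup_j h^0(Y,jM+H)/j^\nu>0$ for some ample divisor $H$.

\begin{lemma}\label{lem:kappa_sigma}
Let $A$ be an effective divisor on $Y$, and let $M$ be a divisor such that $M-\varepsilon A$ is pseudo-effective for some $\varepsilon>0$. Then $\kappa(A)\leq\kappa_\sigma(M)$. If $A$ is big, then so is $M$.
\end{lemma}
\begin{proof}
Choose $c\geq 1$ such that $P:=cM-A$ is pseudo-effective. By \cite[V.1.4]{Nak04} there is an ample divisor $H$ with $h^0(jP+H)>0$ for all $j\geq 0$. Hence $h^0(jcM+H)\geq h^0(jA)$, which gives the first claim. The second holds because $cM=A+P$.
\end{proof}

\begin{theorem}[{\cite{CP19}, see also \cite[Thm. 4]{Sch17}}]\label{thm:CP}
Suppose that a pseudo-effective line bundle admits a non-zero map to $\Omega^1_Y(\log D)^{\otimes N}$ for some $N\geq 1$. Then every quotient of every tensor power of $\Omega^1_Y(\log D)$ has pseudo-effective first Chern class.
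\end{theorem}

\begin{corollary}\label{cor:CP}
Let $B$ be a pseudo-effective line bundle with a non-zero map to $\Omega^1_Y(\log D)^{\otimes N}$, where $N\geq 1$. Then $c(K_Y+D)-B$ is pseudo-effective for $c=Nk^{N-1}$.
\end{corollary}
\begin{proof}
This divisor is the first Chern class of the cokernel.
\end{proof}

\subsection{Roots of pluricanonical forms}
\begin{construction}\label{constr:root}
Let $M$ be a connected complex manifold, and let $\tau$ be a non-zero meromorphic section of $\K_M^m$. Let $M^\circ\subset M$ be the complement of a proper analytic subset such that $\dv(\tau)\vert_{M^\circ}=mG$ for an effective divisor $G$ on $M^\circ$. Then $\tau$ trivializes the $m$-th power of $\K_{M^\circ}(-G)$. Its $m$-th roots form an unramified cover $\pi\colon\tilde M\to M^\circ$ of degree $m$, which carries a holomorphic form $\sigma$ of top degree with $\sigma^m=\pi^*\tau$.

Normalizing $M$ in this cover and resolving singularities gives a proper generically finite map $Z\to M$ from a complex manifold. We may assume that $\tilde M\subset Z$ is the complement of a simple normal crossing divisor. The form $\sigma$ extends to a meromorphic form $\omega$ on $Z$ whose $m$-th power is the pullback of $\tau$. In particular, $\omega$ is holomorphic if $\tau$ is.
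\end{construction}

\begin{definition}
Let $f\colon X\to Y$ be a fibration and $\Theta\subset X$ a reduced divisor. The pair $(f,\Theta)$ is \emph{log smooth over $U$} if every point of $f^{-1}(U)$ has local coordinates $(y,z)$ in which $f(y,z)=y$ and $\Theta=\{z_1\cdots z_e=0\}$ for some $e\geq 0$.
\end{definition}

For $\Theta=0$ this says that $f$ is a submersion over $U$. In general it implies that $f^{-1}(U)\setminus\Theta\to U$ is a differentiable fiber bundle, by Ehresmann's argument with vector fields tangent to $\Theta$.

\subsection{Multivalued functions}
Let $(t,w)$ be coordinates on $\Delta\times\Delta^{k-1}$.

\begin{definition}
A multivalued holomorphic function on $\Delta^*\times\Delta^{k-1}$ has \emph{order $\geq c$} if it is a finite sum of terms $t^\alpha(\log t)^jg(t,w)$ with $\re\alpha\geq c$ and $g$ holomorphic on $\Delta\times\Delta^{k-1}$.
\end{definition}

Orders add under products, and they are preserved by the vector fields $t\partial_t$ and $\partial_{w_i}$.

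Suppose that the branches of a multivalued function $p$ span a finite-dimensional space $P$. The Jordan decomposition of the monodromy gives a unique finite expansion
\begin{equation}\label{eq:expansion}
    p=\sum_{\alpha,j}t^\alpha(\log t)^jg_{\alpha,j}(t,w),\qquad -1\leq\re\alpha<0,
\end{equation}
where the $g_{\alpha,j}$ are single-valued and holomorphic on $\Delta^*\times\Delta^{k-1}$. For fixed $\alpha$ the sum over $j$ lies in $P$. Each $t^\alpha g_{\alpha,j}$ is a linear combination of elements of $P$ whose coefficients are polynomials in $\log t$. The function $p$ has order $\geq -1$ if and only if all $g_{\alpha,j}$ extend across $t=0$.

\section{Periods of pluricanonical forms}
\subsection{Non-vanishing and growth}
\begin{lemma}\label{lem:nonzero}
Let $Z$ be a compact complex manifold of pure dimension $d$, let $\Sigma\subset Z$ be a simple normal crossing divisor, and let $\omega\neq 0$ be a holomorphic $d$-form on $Z$. Then $\int_\gamma\omega\neq 0$ for some $\gamma\in H_d(Z\setminus\Sigma,\C)$.
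\end{lemma}
\begin{proof}
The form $\omega$ is closed because it has top holomorphic degree. If the claim fails, its class comes from $H^d(Z,Z\setminus\Sigma;\C)\cong H_d(\Sigma,\C)$. Then $\int_Z\omega\wedge\overline{\omega}$ is, up to sign, the value of $[\overline\omega]$ on a class in $H_d(\Sigma,\C)$. But $\overline{\omega}$ has type $(0,d)$, so it restricts to zero on every intersection of components of $\Sigma$. Its class in $H^d(\Sigma,\C)$ therefore vanishes. This contradicts $i^{d^2}\int_Z\omega\wedge\overline\omega>0$.
\end{proof}

The next lemma is a variant of an estimate of Malgrange \cite{Mal74}. We include a proof to make clear that only properness is needed.

\begin{lemma}\label{lem:growth}
Let $h\colon Z\to\Delta$ be a proper holomorphic map from a complex manifold of pure dimension $d+1$, which is a submersion over $\Delta^*$. Let $\omega$ be a meromorphic $(d+1)$-form on $Z$ that is holomorphic over $\Delta^*$, and suppose that $|t|^\delta|\omega|^2$ is locally integrable for every $\delta>0$. Then for every multivalued flat family of classes $\gamma_t\in H_d(h^{-1}(t),\C)$, the function
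\begin{equation*}
    p(t):=\int_{\gamma_t}\frac{\omega}{dt}
\end{equation*}
has order $\geq -1$.
\end{lemma}
\begin{proof}
Let $S\subset\Delta^*$ be a radial segment or a sector with vertex $0$, relatively compact in $\Delta$. Fix a branch of $p$ on $S$.

Assume first that $\omega$ is holomorphic. We claim that $p$ is integrable on $S$, with respect to length or area respectively. The set $h^{-1}(S)$ is relatively compact and subanalytic. By cell decomposition and Hardt's triviality theorem \cite[\S 4]{DM96}, $S$ is a finite union of cells $S'$ over which $h$ has a subanalytic trivialization. Triangulate one fiber over $S'$ and represent $\gamma_t$ there by a simplicial cycle. Transporting this cycle by the trivialization sweeps out a relatively compact subanalytic set $\Gamma$ of dimension at most $d+\dim S'$. Such a set has finite volume in that dimension \cite{KR89}. For a cell of top dimension, Fubini's theorem bounds $\int_{S'}|p|$ by a constant multiple of $\int_\Gamma|\omega|$ in the case of a segment, and of $\int_\Gamma|\omega\wedge d\bar t|$ in the case of a sector. Both are finite, as $\omega$ is bounded on $\Gamma$. This proves the claim.

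For general $\omega$, make the base change $t=u^n$ and resolve the singularities over $u=0$. The form $u\omega$ is meromorphic and locally square integrable, hence holomorphic. Its periods are the functions $nu^np(u^n)$. By the claim, $|t|^{1/n}p$ is integrable on segments for every $n\geq 1$, and $tp$ is integrable on sectors.

This applies to all periods, and they form a finite-dimensional space. We may thus assume that only one exponent $\alpha$ occurs in the expansion \eqref{eq:expansion} of $p$. Integrability on sectors shows that $t^Mg_{\alpha,j}$ is integrable near $0$ for $M\gg 0$. So the $g_{\alpha,j}$ are meromorphic. Suppose $p\neq 0$, and let $\nu$ be the smallest of their orders at $0$. Along a segment, $|p|$ is comparable to $|t|^{\re\alpha+\nu}\,|\log|t||^j$ for some $j\geq 0$. Integrability on segments gives $\re\alpha+\nu+1/n>-1$ for all $n$. Hence $\re\alpha+\nu\geq -1$.
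\end{proof}

\subsection{The local system of periods}
Let $f\colon X\to Y$ be a fibration, let $A$ be a line bundle on $Y$, and let $s$ be a non-zero meromorphic section of $\K_X^m(mE)\otimes f^*A^{-1}$.

\begin{definition}
We denote by $\Theta(s)$ the union of those horizontal components of $\dv(s)$ whose multiplicity is not divisible by $m$.
\end{definition}

\begin{proposition}\label{prop:periods}
Let $Y^\circ\subset Y$ be a big open subset on which $D$ is smooth, and put $U^\circ:=U\cap Y^\circ$. Assume that
\begin{enumerate}[label=(\alph*)]
    \item $s$ is holomorphic on $f^{-1}(Y^\circ)$,
    \item every component of $\dv(s)$ that meets $f^{-1}(U^\circ)$ is horizontal, and
    \item $(f,\Theta(s))$ is log smooth over $U$.
\end{enumerate}
Put $L:=\K_Y^m(mD)\otimes A^{-1}$. Then the sheaf of holomorphic sections of $L\vert_{U^\circ}$ contains a non-zero local system $\mathbb{S}$ of finite-dimensional $\C$-vector spaces. Near each point of $D\cap Y^\circ$, its multivalued sections have order $\geq 0$ in a local frame of $L$.
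\end{proposition}
\begin{proof}
Write $\Theta:=\Theta(s)$. Let $V\subset U^\circ$ be a connected open subset on which $A$ and $\K_Y$ have frames $a$ and $\eta$. Then
\begin{equation*}
    s\otimes f^*a=(f^*\eta)^m\otimes\tau
\end{equation*}
for a section $\tau$ of $\K^m_{X/Y}$ on $f^{-1}(V)$. By (a) and (b), the divisor of $\tau$ on $f^{-1}(V)\setminus\Theta$ is $m$ times an effective divisor. As in Construction \ref{constr:root}, we obtain an unramified cover
\begin{equation*}
    \tilde X_V\longrightarrow f^{-1}(V)\setminus\Theta
\end{equation*}
and a relative holomorphic $d$-form $\sigma$ on $\tilde X_V$ with $\sigma^m=\tau$. By (c), $\tilde X_V\to V$ is a differentiable fiber bundle whose fibers have finite-dimensional homology. Integrating $\sigma$ over flat families of $d$-cycles gives holomorphic functions. They form a local system $\mathbb{P}_V\subset\OO_V$ of finite rank.

This local system is not zero. Indeed, choose $y\in V$ such that $\tau$ does not vanish identically on $f^{-1}(y)$. Apply Construction \ref{constr:root} to this fiber, and then apply Lemma \ref{lem:nonzero}.

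Let $\mathbb{S}\vert_V$ be spanned locally by the sections
\begin{equation*}
    p_1\cdots p_m\cdot\eta^m\otimes a^{-1},\qquad p_1,\ldots,p_m\in\mathbb{P}_V.
\end{equation*}
If $a$ and $\eta$ are replaced by $ua$ and $v\eta$ for units $u$ and $v$, then $\tau$ is multiplied by $uv^{-m}$. Locally, every period is then multiplied by $u^{1/m}v^{-1}$, and the span above does not change. So the $\mathbb{S}\vert_V$ glue to a non-zero local system $\mathbb{S}\subset L\vert_{U^\circ}$ of finite rank.

It remains to check the growth. Choose a polydisc $\Delta\times\Delta^{k-1}$, relatively compact in a coordinate chart of $Y^\circ$ on which $A$ has a frame $a$, with coordinates $(t,w)$ such that $D=\{t=0\}$. Take $V=\Delta^*\times\Delta^{k-1}$ and $\eta=dt\wedge dw$. In the frame $(\eta/t)^m\otimes a^{-1}$ of $L$, the generators of $\mathbb{S}$ are the products $(tp_1)\cdots(tp_m)$. It thus suffices to show that every multivalued section $p$ of $\mathbb{P}_V$ has order $\geq -1$.

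Put $X_w:=f^{-1}(\Delta\times\{w\})$. By Sard's theorem, almost every $w$ is a regular value of the projection $f^{-1}(\Delta\times\Delta^{k-1})\to\Delta^{k-1}$. Then $X_w$ is a connected manifold, and by adjunction $s\otimes f^*a$ restricts to a meromorphic section $s_w$ of $\K_{X_w}^m$. It is non-zero for almost every $w$. Since $E$ has normal crossings and $t$ vanishes along $E$, the volume form $|t|^\delta|s\otimes f^*a|^{2/m}$ is integrable over the polydisc for all $\delta>0$. By Fubini's theorem, for almost every $w$ the forms $|t|^\delta|s_w|^{2/m}$ are integrable on $X_w$ for all $\delta>0$.

Fix such a $w$, and apply Construction \ref{constr:root} to $s_w$ and the complement of $\Theta\cup E$ in $X_w$. We obtain a proper map $h\colon Z\to\Delta$ and a form $\omega$ on $Z$. After shrinking $\Delta$, they satisfy the hypotheses of Lemma \ref{lem:growth}. The part of $\tilde X_V$ over $\Delta^*\times\{w\}$ is an open subset of $Z$, on which $\omega/dt$ equals $\sigma$ up to a constant. Hence $p(\cdot,w)$ has order $\geq -1$.

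Now expand $p$ as in \eqref{eq:expansion}. By uniqueness of the expansion on each slice, $g_{\alpha,j}(\cdot,w)$ is holomorphic at $t=0$ for almost every $w$. The negative Laurent coefficients of $g_{\alpha,j}$ are holomorphic in $w$, so they vanish identically. Thus $p$ has order $\geq -1$.
\end{proof}

\section{Wronskians}
The fibration plays no role in this section.

\begin{proposition}\label{prop:Wronskian}
Let $Y^\circ\subset Y$ be a big open subset on which $D$ is smooth, put $U^\circ:=U\cap Y^\circ$, and let $L$ be a line bundle on $Y$. Let $\mathbb{S}\subset L\vert_{U^\circ}$ be a local system of rank $r\geq 1$ whose multivalued sections have order $\geq 0$ along $D\cap Y^\circ$. Then there are an integer $N\geq 0$, a line bundle $B$ on $Y$, and an effective real divisor $R$ such that
\begin{equation*}
    B\equiv -rL+R\qquad\text{and}\qquad\mathrm{Hom}\big(B,\Omega^1_Y(\log D)^{\otimes N}\big)\neq 0.
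\end{equation*}
\end{proposition}
\begin{proof}
Since $U\setminus U^\circ$ has codimension at least two, the dual $\mathbb{S}^\vee$ extends to a local system on $U$. Let $\mathcal{H}$ be Deligne's extension \cite[II.5]{Del70} of $\mathbb{S}^\vee\otimes\OO_U$ to $Y$ for which the eigenvalues of the residues have real part in $[0,1)$. Let $\rho_i$ be the trace of the residue along the component $D_i$ of $D$. The residue formula \cite[App. B]{EV86} reads $c_1(\mathcal{H})=-\sum\rho_i[D_i]$. Taking real parts, we get
\begin{equation}\label{eq:residue}
    -c_1(\mathcal{H})\equiv R:=\sum_i(\re\rho_i)D_i\geq 0.
\end{equation}

Let $\mathcal{D}_n$ be the sheaf of differential operators $L\to\OO_Y$ of order at most $n$ that are logarithmic along $D$. It is an $\OO_Y$-module by multiplication on the target, and
\begin{equation*}
    \mathcal{D}_n/\mathcal{D}_{n-1}\cong\mathrm{Sym}^nT_Y(-\log D)\otimes L^{-1}.
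\end{equation*}
Applying an operator to the sections of $\mathbb{S}$ gives an $\OO$-linear map
\begin{equation*}
    \mathrm{ev}\colon\mathcal{D}_n\vert_{U^\circ}\longrightarrow\mathbb{S}^\vee\otimes\OO_{U^\circ}=\mathcal{H}\vert_{U^\circ}.
\end{equation*}

We claim that $\mathrm{ev}$ extends to $Y$. Work near a point of $D\cap Y^\circ$, and let $q_1,\ldots,q_r$ be a multivalued basis of $\mathbb{S}$. For a local section $P$ of $\mathcal{D}_n$, the coordinates of $\mathrm{ev}(P)$ in the dual flat basis are $Pq_1,\ldots,Pq_r$. These have order $\geq 0$. A frame of $\mathcal{H}$ is obtained from the flat basis by a matrix $t^\Lambda$, where the eigenvalues of $\Lambda$ have real part in $[0,1)$. So the coordinates of $\mathrm{ev}(P)$ in this frame are single-valued and $O(|t|^{-1+\delta})$ for some $\delta>0$. They are therefore holomorphic. Thus $\mathrm{ev}$ extends to $Y^\circ$, and then to $Y$ by Hartogs' theorem.

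Let $e_n$ be the generic rank of $\mathrm{ev}$ on $\mathcal{D}_n$, and put $e_{-1}:=0$. Linearly independent holomorphic functions have linearly independent jets of sufficiently high order, so $e_n=r$ for $n\gg 0$. Let $n_1\leq\dots\leq n_r$ be the sequence in which each $n$ occurs $e_n-e_{n-1}$ times. Consider the Wronskian
\begin{align*}
    W\colon\mathcal{D}_{n_1}\otimes\dots\otimes\mathcal{D}_{n_r}&\longrightarrow\det\mathcal{H},\\
    P_1\otimes\dots\otimes P_r&\longmapsto\mathrm{ev}(P_1)\wedge\dots\wedge\mathrm{ev}(P_r).
\end{align*}
It is non-zero by the choice of the $n_i$. If some $P_i$ has order less than $n:=n_i$, then at least $e_{n-1}+1$ of the operators lie in $\mathcal{D}_{n-1}$, and the wedge product vanishes. Hence $W$ depends only on the principal symbols, and it induces a non-zero map
\begin{equation*}
    \bigotimes_{i=1}^r\mathrm{Sym}^{n_i}T_Y(-\log D)\otimes L^{-r}\longrightarrow\det\mathcal{H}.
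\end{equation*}
Put $N:=\sum n_i$ and $B:=L^{-r}\otimes\det\mathcal{H}^{-1}$. Dualizing gives a non-zero map $B\to\Omega^1_Y(\log D)^{\otimes N}$, and $B\equiv -rL+R$ by \eqref{eq:residue}.
\end{proof}

\section{Proof of the Main Result}
We first prove a statement that makes no assumption on the Kodaira dimension of the fibers.

\begin{theorem}\label{thm:key}
Let $f\colon X\to Y$ be a fibration, and let $A$ be a pseudo-effective line bundle on $Y$. Let $s$ be a non-zero meromorphic section of $\K_X^m(mE)\otimes f^*A^{-1}$ that is holomorphic over a big open subset $Y^\circ\subset Y$. If $(f,\Theta(s))$ is log smooth over $U$, then $K_Y+D-\varepsilon A$ is pseudo-effective for some $\varepsilon>0$.
\end{theorem}
\begin{proof}
Over $U$ the map $f$ is a submersion with connected fibers. So every non-horizontal component of $\dv(s)$ that meets $f^{-1}(U)$ is, over $U$, the pullback of a prime divisor $T_j\subset Y$. Its multiplicity $c_j$ is positive, because $s$ is holomorphic over $Y^\circ$. Put $T:=\sum c_jT_j$. Replace $A$ by $A(T)$, and divide $s$ by the pullback of the canonical section of $\OO_Y(T)$. This does not change $\Theta(s)$, and it only strengthens the conclusion. Remove from $Y^\circ$ the set $T\cap D$ and the singular locus of $D$. The hypotheses of Proposition \ref{prop:periods} are then satisfied.

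By Propositions \ref{prop:periods} and \ref{prop:Wronskian}, there is a line bundle
\begin{equation*}
    B\equiv rA-rm(K_Y+D)+R,\qquad r\geq 1,\quad R\geq 0,
\end{equation*}
with a non-zero map to $\Omega^1_Y(\log D)^{\otimes N}$. The line bundle $\K_Y(D)$ is a direct summand of $\Omega^1_Y(\log D)^{\otimes k}$. Hence
\begin{equation*}
    B':=B\otimes\K_Y(D)^{rm}\equiv rA+R
\end{equation*}
has a non-zero map to $\Omega^1_Y(\log D)^{\otimes(N+krm)}$. Since $B'$ is pseudo-effective, Corollary \ref{cor:CP} shows that $c(K_Y+D)-rA-R$ is pseudo-effective for some $c>0$. We take $\varepsilon=r/c$.
\end{proof}

For the rest of this section, let $f\colon X\to Y$ be a fibration with $\kappa(f^{-1}(U))\geq 0$ whose very general fiber has Kodaira dimension zero. By Grauert's base change theorem, each sheaf $f_*\K_X^m(mE)$ has rank at most one. So two non-zero sections of $\K_X^m(mE)$ differ by a factor that is a rational function on $Y$. It follows that the horizontal part of $\frac1m\dv(s)$, for a non-zero section $s$ of $\K_X^m(mE)$, depends neither on $m$ nor on $s$. We denote by $\Theta_f$ the common value of the divisors $\Theta(s)$.

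\begin{theorem}\label{thm:precise}
Suppose that $(f,\Theta_f)$ is log smooth over $U$. Then the following hold.
\begin{enumerate}[label=(\roman*)]
    \item The divisor $K_Y+D$ is pseudo-effective, and $\kappa(f^{-1}(U))\leq\kappa_\sigma(K_Y+D)$.
    \item If $\kappa(f^{-1}(U))=\dim Y$, then $K_Y+D$ is big.
    \item If $\kappa(X)\geq 0$, then $K_Y+(1-\varepsilon)D$ is pseudo-effective for some $\varepsilon>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $m$ such that the map defined by $|m(K_X+E)|$ has an image of dimension $\kappa(f^{-1}(U))$. Let $\mathcal{A}\subset f_*\K_X^m(mE)$ be the subsheaf generated by global sections. It is torsion free of rank one, so $A:=\mathcal{A}^{\vee\vee}$ is a line bundle, and $\mathcal{A}=A$ on a big open subset $Y^\circ$. We have an inclusion
\begin{equation*}
    H^0(X,\K_X^m(mE))\subset H^0(Y,A).
\end{equation*}
Hence $A$ is effective and $\kappa(A)\geq\kappa(f^{-1}(U))$.

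Let $s_0$ be a non-zero section of $\K_X^m(mE)$, and let $a_0$ be the corresponding section of $A$. Then $s:=s_0/f^*a_0$ is a meromorphic section of $\K_X^m(mE)\otimes f^*A^{-1}$. Over $Y^\circ$ it is the adjunction map $f^*\mathcal{A}\to\K_X^m(mE)$, so it is holomorphic there. Moreover $\Theta(s)=\Theta_f$. By Theorem \ref{thm:key}, $K_Y+D-\varepsilon A$ is pseudo-effective for some $\varepsilon>0$. Parts (i) and (ii) now follow from Lemma \ref{lem:kappa_sigma}.

For (iii), choose $m$ such that $\K_X^m$ has a non-zero section and $mE\geq f^*D$. We obtain a holomorphic section $s$ of $\K_X^m(mE)\otimes f^*\OO_Y(-D)$ with $\Theta(s)=\Theta_f$. Apply Theorem \ref{thm:key} with $A=\OO_Y(D)$.
\end{proof}

In particular, part (ii) applies to any holomorphic model of the Iitaka fibration of a compact complex manifold of positive Kodaira dimension. The next lemma gives two cases in which the hypothesis of Theorem \ref{thm:precise} just says that $f$ is a submersion over $U$.

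\begin{lemma}\label{lem:Theta}
Let $f\colon X\to Y$ be a fibration with $\kappa(f^{-1}(U))\geq 0$. Suppose that a very general fiber $F$ satisfies one of the following conditions.
\begin{enumerate}[label=(\alph*)]
    \item $F$ is Calabi--Yau.
    \item $\kappa(F)=0$, and some finite \'etale cover of $F$ carries a non-zero holomorphic form of top degree.
\end{enumerate}
Then $\kappa(F)=0$ and $\Theta_f=0$.
\end{lemma}
\begin{proof}
Let $s$ be a non-zero section of $\K_X^m(mE)$. It restricts to a non-zero section $s_F$ of $\K_F^m$. Since $F$ is general, it meets every horizontal component of $\dv(s)$ in a reduced divisor, and these divisors have no common component. It therefore suffices to show that $\kappa(F)=0$ and that $\dv(s_F)$ is divisible by $m$.

In case (a), $\K_F$ has a Hermitian metric with vanishing curvature. The function $\log|s_F|^2$ is then plurisubharmonic, hence constant. So $s_F$ has no zeros, $\K_F$ is torsion, and $\kappa(F)=0$.

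In case (b), let $F'\to F$ be a connected \'etale cover with a non-zero form $\omega$ of top degree. We have $\kappa(F')=\kappa(F)=0$ by \cite[Thm. 5.13]{Uen75}. The pullback of $s_F$ is thus a constant multiple of $\omega^m$.
\end{proof}

Condition (b) holds for every compact complex surface of Kodaira dimension zero, minimal or not.

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is nothing to prove if $\kappa(f^{-1}(U))=-\infty$. Otherwise, Lemma \ref{lem:Theta} shows that the very general fiber has Kodaira dimension zero and that $\Theta_f=0$. The claim is then Theorem \ref{thm:precise} (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), take $D=0$. By Theorem \ref{thm:main}, $K_Y$ is pseudo-effective, so $Y$ is not uniruled. If $Y$ is an abelian variety, then $\kappa_\sigma(K_Y)=0$, and hence $\kappa(X)=0$. Part (ii) follows from Lemma \ref{lem:Theta} and Theorem \ref{thm:precise} (ii).

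For (iii), let $\Sigma\subset\PP^k$ be the set of critical values of $f$, and let $\delta$ be the degree of its divisorial part. Choose a birational morphism $\mu\colon Y'\to\PP^k$ from a smooth projective variety that is an isomorphism outside $\Sigma$, and such that $D':=\mu^{-1}(\Sigma)_{\mathrm{red}}$ is a simple normal crossing divisor. Resolving the main component of $X\times_{\PP^k}Y'$ gives a fibration $X'\to Y'$ that agrees with $f$ over $Y'\setminus D'$ and satisfies $\kappa(X')=\kappa(X)\geq 0$. By Lemma \ref{lem:Theta} and Theorem \ref{thm:precise} (iii), the divisor $K_{Y'}+(1-\varepsilon)D'$ is pseudo-effective for some $0<\varepsilon<1$. Pushing it forward to $\PP^k$ gives
\begin{equation*}
    (1-\varepsilon)\delta\geq k+1.
\end{equation*}
Therefore $\delta\geq k+2$.
\end{proof}

\end{document}
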